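\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\Star}{\mathrm{Star}}
\newcommand{\e}{\varepsilon}
\newcommand{\sig}{\square}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Ancestry, time slices, and networks in DL]{Ancestry, time slices, and the sizes of the twenty networks\\ of infinite geodesics in the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
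In an exceptional direction the KPZ fixed point has two Busemann solutions. The set where their difference is not locally constant is the instability graph. Rassoul-Agha and Sweeney described this graph, sorted the semi-infinite geodesics out of a point into twenty networks, and posed three open problems. We prove that a point of the graph can be reached from an earlier one by a space-time path inside the graph if and only if it lies between the two extreme geodesics out of the earlier point. We also prove that every time slice of the graph has Hausdorff dimension $1/2$, and that the set of geodesic $2$-stars contains no graph of a continuous function of space. These results answer all three problems affirmatively. Finally, we find the $1{:}2{:}3$ Hausdorff dimension of the set of starting points of each of the twenty networks.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

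\section{Introduction}

A randomly forced Hamilton-Jacobi equation is expected to have one eternal solution for each typical value of its conserved velocity. For the KPZ fixed point, uniqueness fails on a random countable dense set of velocities. At such a velocity the two extreme solutions differ by a constant near most space-time points. The remaining points form the \emph{instability graph}, a connected fractal whose complement consists of bounded islands with disjoint closures. In this paper we determine which space-time paths the islands let through, how large the graph is on every time level, and how large each of its geodesic types is.

\subsection{The KPZ fixed point and the directed landscape}
The directed landscape of \cite{DOV} is the random environment that drives the KPZ fixed point through a variational formula. Its geodesics are the characteristics of this evolution. Busemann functions, which are eternal solutions, were built for fixed directions in \cite{RV,GZ} and for all directions in \cite{BSS}, where the exceptional directions were found. Instability graphs first appeared for lattice last-passage percolation in \cite{JRS}. In the directed landscape, bi-infinite interfaces inside the graph were constructed in \cite{BBS}, and the graph as a whole was analyzed by Rassoul-Agha and Sweeney \cite{RS}, on whose work we build.

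\subsection{Earlier work and open questions}
The results of \cite{RS} leave the following questions.
\begin{enumerate}
\item Which pairs of instability points are joined by a space-time path in the graph? A sufficient condition is given in \cite[Lemma 6.16]{RS}. Its necessity is left open in Remark 6.18 there, and Open Problem 2 asks whether all infinite paths in the graph are at least directed.
\item How large are the time slices? At a fixed time their dimension is $1/2$ \cite{BSS}; see \cite{BGH1,BGH2} for point sources and \cite{DP} for a finer description. Remark 3.3 of \cite{RS} conjectures the same at all times, and Open Problem 1 asks whether all slices are at least nowhere dense. Open Problem 3 asks to rule out certain curves of points reached by two disjoint geodesics.
\item How large is the set of starting points of each of the twenty networks? For finite geodesics the analogous question was answered in \cite{Dau}. In a fixed direction, the shock set has Euclidean dimension $4/3$ and the points with three geodesics are countable \cite{Bha}. For two point sources, the analogue of the instability graph has Euclidean dimension $5/3$ \cite{GZ}.
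\end{enumerate}

\subsection{Our contributions}
Theorems \ref{main:anc}, \ref{main:slices}, and \ref{main:net} answer these three questions, in that order. As in \cite{Dau}, the networks are measured in the $1{:}2{:}3$ metric. We do not compute their Euclidean dimensions.

The principal result is Theorem \ref{main:anc}. The difficulty is that a path might slip between the islands at all scales and so outrun the geodesics. We attach two interval functions to such a path. The first, $\Delta$, measures its failure to be a characteristic. The second, $\lambda$, is the increase along it of the difference of the two solutions. We show that $\Delta\le M\lambda$ for some finite $M$, and then that any positive $M$ can be lowered. The reason is that the equality $\Delta=M\lambda$ would force a linear relation among three maxima of a Brownian motion.

Several ideas come from elsewhere. Improving an optimal constant by means of good scales around every point is in the spirit of \cite{GM}. The confinement statement resembles the bound on paths of the Brownian net by its extreme paths \cite{SS}, although the proof is different. Comparison with stationary profiles goes back at least to \cite{CP}. Dimension lower bounds from the regularity of a difference profile appear in \cite{BGH1,BGHa}, and the principle that a tie costs one dimension is from \cite{Dau}.

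\subsection{Notation}
A \emph{path} is a continuous real function $\gamma$ on a time interval, and $\bar\gamma(t)=(\gamma(t),t)$. Its \emph{slope} on $[s,t]$ is $(\gamma(t)-\gamma(s))/(t-s)$. It \emph{lies in} $A\subset\R^2$ if its graph does. We put $A_t=\{x:(x,t)\in A\}$. A \emph{slab} is $\R$ times a compact time interval. A random variable $K$ has a \emph{light tail} if $\P(K>m)\le Ce^{-m^c}$ for all $m>0$. The positive constants $c,C$ may change from line to line. We write $\dim_{1:2:3}$ for Hausdorff dimension in the metric
\[d((x,s),(y,t))=|x-y|^{1/2}+|s-t|^{1/3}.\]

\section{Setting and main results}

The directed landscape is a random continuous function $\cL(x,s;y,t)$, $s<t$, with
\[\cL(x,s;y,t)=\max_z\{\cL(x,s;z,r)+\cL(z,r;y,t)\},\qquad s<r<t.\]
A \emph{geodesic} is a path along which $\cL$ is additive. The set $\Star_k$ consists of the points from which $k$ geodesics leave, forward in time, and are otherwise disjoint.

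\subsection{Infinite geodesics}
A \emph{solution} is a continuous function $h$, on $\R^2$ or on a half-plane $\{t<T\}$, with $h(x,s)=\max_y\{\cL(x,s;y,t)+h(y,t)\}$ for $s<t$. Its \emph{deficit}
\[\Delta_h(p;q)=h(p)-h(q)-\cL(p;q)\]
is nonnegative and subadditive. An \emph{$h$-geodesic} is a path along which $\Delta_h$ vanishes. Such paths are geodesics, and they may be concatenated. If $\Delta_h(p;q)=0$, then every geodesic from $p$ to $q$ is an $h$-geodesic.

For $\theta\in\R$ and $\sig\in\{-,+\}$, let $h^{\theta\sig}(p)=W^{\theta\sig}(p;0,0)$ be the Busemann solution of \cite{BSS}. Let $\Gamma^{L,\theta\sig}_p$ and $\Gamma^{R,\theta\sig}_p$ be its leftmost and rightmost semi-infinite geodesics out of $p$. If they differ, $p$ is a \emph{$\theta\sig$ shock}. The set $\Theta$ of directions with $h^{\theta-}\ne h^{\theta+}$ is countable and dense. Off $\Theta$ we drop the sign.

The \emph{instability graph} $\cS^\theta$ is the set of $p$ such that $\Gamma^{L,\theta-}_p$ and $\Gamma^{R,\theta+}_p$ meet only at $p$. It is empty for $\theta\notin\Theta$. For $\theta\in\Theta$ it is closed, and $\cS^\theta_s$ is the set of points of increase of the nondecreasing function $D^\theta(\cdot,s)$, where $D^\theta=h^{\theta+}-h^{\theta-}$. The components of its complement are the \emph{islands}, and $D^\theta$ is constant on each. Points of $\cS^\theta$ on no island boundary are \emph{dust}. See \cite[Theorem 2.2 and Lemma 4.10]{RS}.

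The twenty networks of \cite[Theorems 2.1 and 2.4, Propositions 8.1--8.4]{RS} are the following.
\begin{itemize}
\item Off $\cS^\theta$ there are four networks for $\theta\notin\Theta$ and four for $\theta\in\Theta$. In each group, one has one geodesic of each sign, one has two, and two have three.
\item A \emph{pns point} is a point of $\cS^\theta$ that is not a shock.
\item A \emph{single shock} is a dust point that is a shock. It is a shock of exactly one sign, and it belongs to $\Star_3$.
\item A \emph{snowbird shock} is the bottom of an island.
\item A \emph{hugging shock} is a point of an island boundary other than the tip and the bottom. Each side carries four networks. Three of the four have three geodesics of one sign.
\end{itemize}

\begin{thm}\label{main:net}
Almost surely, for every $\theta\in\R$ and every network that occurs in direction $\theta$, the set of its starting points has the size listed below.
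\begin{center}
\begin{tabular}{lcc}
Type & Networks & $\dim_{1:2:3}$\\ \hline
off $\cS^\theta$, not a shock & $2$ & $5$\\
pns point & $1$ & $4$\\
off $\cS^\theta$, exactly two geodesics of each sign & $2$ & $3$\\
hugging shock, at most two geodesics of each sign & $2$ & $3$\\
single shock & $2$ & $1$\\
three geodesics of one sign & $10$ & countably infinite\\
snowbird shock & $1$ & countably infinite
\end{tabular}
\end{center}
\end{thm}

\subsection{Stability and instability}
For $q=(y,t)$ and $s<t$, the extreme $\theta\sig$ \emph{shock interfaces} out of $q$ are
\begin{equation}\label{Ups}
\Upsilon^{L,\theta\sig}_q(s)=\min\{x:\Gamma^{R,\theta\sig}_{(x,s)}(t)\ge y\},\qquad
\Upsilon^{R,\theta\sig}_q(s)=\max\{x:\Gamma^{L,\theta\sig}_{(x,s)}(t)\le y\}.
\end{equation}
This restates the definition in \cite[Section 3.3]{RS}. A point $q$ is an \emph{ancestor} of an earlier point $p$ if some path from $p$ to $q$ lies in $\cS^\theta$.

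\begin{thm}\label{main:anc}
Almost surely, for all $\theta\in\Theta$ and all $p=(x,s)$ and $q=(y,t)$ in $\cS^\theta$ with $s<t$, the following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item $q$ is an ancestor of $p$.
\item $\Gamma^{L,\theta-}_p(t)\le y\le\Gamma^{R,\theta+}_p(t)$.
\item $\Upsilon^{L,\theta+}_q(s)\le x\le\Upsilon^{R,\theta-}_q(s)$.
\end{enumerate}
Consequently, every forward or backward semi-infinite path $\pi$ in $\cS^\theta$ satisfies $\pi(r)/r\to\theta$.
\end{thm}

This proves the converses of Lemmas 6.16 and 6.17 of \cite{RS} and answers Open Problem 2 there.

\begin{thm}\label{main:slices}
The following hold almost surely.
\begin{enumerate}[label={\rm(\alph*)}]
\item For all $\theta\in\Theta$, all $s\in\R$, and every bounded open interval $J$ that meets $\cS^\theta_s$, the set $\cS^\theta_s\cap J$ has Hausdorff and box dimension $1/2$. So does its subset of dust points. In particular, $\cS^\theta_s$ is nowhere dense.
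\item Every time slice of $\Star_2$ has Hausdorff dimension $1/2$.
\item There are no $a<b$ and continuous $f:[a,b]\to\R$ with $(x,f(x))\in\Star_2$ for all $x\in[a,b]$.
\end{enumerate}
\end{thm}

Part (a) answers Open Problem 1 of \cite{RS} and proves the conjecture in Remark 3.3 there. Open Problem 3 concerns graphs as in (c), each point of which is reached by disjoint geodesics from $(-1,0)$ and $(1,0)$ that stay below the graph. By time reversal, (c) excludes these graphs, with no restriction on where the geodesics come from or run.

\section{Properties of Busemann functions and geodesics}

\subsection{Inputs}
We use the following known facts. Pathwise statements hold almost surely.
\begin{enumerate}[label={\rm(I\arabic*)}]
\item\label{I:sym} \cite[Section 10]{DOV}, \cite[Proposition 1.23]{DV}. The restrictions of $\cL$ to slabs with disjoint interiors are independent. The law of $\cL$ is invariant under translations, shears, reflections of space or time, and $1{:}2{:}3$ scaling.

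\item\label{I:shape} \cite[Proposition 10.5, Corollary 10.7]{DOV}. In each of its two points, $\cL$ is locally H\"older for $d$, of every order below $1$. For a fixed slab, the least $K_0\ge1$ such that
\begin{equation}\label{shape}
\Bigl|\cL(x,s;y,t)+\frac{(y-x)^2}{t-s}\Bigr|\le K_0(t-s)^{0.33}\log^2(3+|x|+|y|)
\end{equation}
throughout the slab has a light tail. Any exponent below $1/3$ may replace $0.33$.

\item\label{I:over} \cite[Theorem 1.18]{BGH2}, \cite[Theorem 1]{Bha}, \cite[Lemma 3.3]{Dau}. Two interior points of a geodesic are joined by only one geodesic. A sequence of geodesics whose endpoints converge to $p$ and to a later point $q$ has a subsequence that converges uniformly to a geodesic from $p$ to $q$. The subsequence eventually agrees with its limit on each compact subset of the open time interval.

\item\label{I:star} \cite[Theorem 1.7]{Dau}. We have $\dim_{1:2:3}\Star_3\le2$. Hence the set of times of points of $\Star_3$ contains no interval.

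\item\label{I:BM} \cite{CH}. For fixed $p$ and $t$, the increments of $\cL(p;\cdot,t)$ on a compact interval are absolutely continuous with respect to those of a Brownian motion.

\item\label{I:Bus} \cite[Sections 5--7]{BSS}, \cite[Section 3.2]{RS}. The semi-infinite $h^{\theta\sig}$-geodesics have direction $\theta$. Two of them that meet at an interior point of either one agree from then on. Both $\Gamma^{L,\theta\sig}_p$ and $\Gamma^{R,\theta\sig}_p$ are nondecreasing in the direction and in the sign. For $\alpha<\beta$, the difference $h^{\beta\sig}-h^{\alpha\sig}$ is nondecreasing in space. On a given compact set, $h^{\beta\sig}=h^{\theta+}$ for all $\beta>\theta$ close to $\theta$, and $h^{\alpha\sig}=h^{\theta-}$ for all $\alpha<\theta$ close to $\theta$.

\item\label{I:SH} \cite[Theorems 5.1, 5.3, 5.5 and Appendix D]{BSS}. A fixed $\xi$ is not in $\Theta$. For fixed $t$, the function $h^\xi(\cdot,t)-h^\xi(0,t)$ is determined by $\cL$ after time $t$. It is a two-sided Brownian motion with variance $2$ and drift $2\xi$. For fixed $\alpha<\beta$, the increments of $(h^\beta-h^\alpha)(\cdot,t)$ are distributed as those of $x\mapsto\sup_{y\le x}B(y)$. Here $B$ is a two-sided Brownian motion with variance $4$ and drift $2(\beta-\alpha)$.

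\item\label{I:shock} \cite[Section 3.3 and Lemma 5.2]{RS}. The interfaces \eqref{Ups} are continuous, have direction $\theta$ backward in time, and consist of $\theta\sig$ shocks apart from $q$. Their interiors avoid the interiors of $h^{\theta\sig}$-geodesics. They run between the two extreme $h^{\theta\sig}$-geodesics out of each of their interior points. Any two with the same $\theta\sig$ coalesce. If $q\in\cS^\theta$, they lie in $\cS^\theta$.
\end{enumerate}

We use \ref{I:over} mostly in the following form. If the geodesic from $p$ to $q$ is unique and $w$ is an interior point of it, then all geodesics from points near $p$ to points near $q$ pass through $w$.

\begin{lem}\label{lm:geo}
Fix a slab with time interval $[t_1,t_2]$.
\begin{enumerate}[label={\rm(\alph*)}]
\item There is $K\ge K_0$, determined by $\cL$ in the slab and with a light tail, such that every geodesic $\gamma$ in the slab from $(x,s)$ to $(y,t)$, of slope $v$, satisfies
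\[|\gamma(r')-\gamma(r)-v(r'-r)|\le K\log(3+|x|+|y|)\,|r'-r|^{0.66}.\]
Any exponent below $2/3$ may replace $0.66$.
\item For each fixed $\xi$ there is $K_\xi$, with a light tail uniformly in $\xi$, such that every $h^\xi$-geodesic out of $(x,s)$, $t_1\le s\le t_2-1$, has slope on $[s,t_2]$ within $K_\xi\log(3+|x|+|\xi|)$ of $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v_1,v_2$ be the slopes of a geodesic on $[s,r]$ and $[r,t]$. Additivity and \eqref{shape} give
\begin{equation}\label{three}
\frac{(r-s)(t-r)}{t-s}(v_1-v_2)^2\le 3K_0(t-s)^{0.33}\log^2\bigl(3+|\gamma(s)|+|\gamma(r)|+|\gamma(t)|\bigr).
\end{equation}
This first gives $|\gamma|\le C(|x|+|y|+K_0)$. Next, apply it on each dyadic subinterval of $[s,t]$. If the subinterval has length $\tau$, the geodesic deviates from its chord at the midpoint by at most $CK_0\log(3+|x|+|y|)\tau^{0.665}$. Summing over generations proves (a).

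For (b), a shear reduces to $\xi=0$. By \ref{I:SH},
\[|h^0(y,t_2)-h^0(x,t_2)|\le K_1(1+|y-x|)^{1/2}\log(3+|x|+|y|)\]
with $K_1$ light-tailed. Compare a maximizer $y$ of $\cL(x,s;\cdot,t_2)+h^0(\cdot,t_2)$ with the competitor $x$. Then \eqref{shape} yields $|y-x|\le C(K_0+K_1)\log(3+|x|)$.
\end{proof}

By the ordering in \ref{I:Bus}, for every $\theta\sig$ the geodesics out of a bounded set are therefore uniformly H\"older, of every order below $2/3$, over bounded times. With \ref{I:shape} it follows that $h^{\theta\sig}$ is locally H\"older for $d$, of every order below $1$.

\subsection{Two fixed directions}
Fix $\alpha<\beta$ and write $h^-=h^\alpha$, $h^+=h^\beta$, and $D=h^+-h^-$. Let $\cS=\cS^{\alpha,\beta}$ be the set of $p$ such that $\Gamma^{L,\alpha}_p$ and $\Gamma^{R,\beta}_p$ meet only at $p$. By \ref{I:Bus},
\begin{equation}\label{incl}
\cS^\theta\subset\cS^{\alpha,\beta}\qquad\text{whenever }\alpha<\theta<\beta.
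\end{equation}
We will often use the identity
\begin{equation}\label{ident}
\Delta_{h^-}(p;q)-\Delta_{h^+}(p;q)=D(q)-D(p).
\end{equation}
It shows that $D$ is nondecreasing along $h^+$-geodesics and nonincreasing along $h^-$-geodesics.

\begin{lem}\label{lm:S}
Almost surely, the following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\cS$ is closed, and $x\in\cS_s$ if and only if $D(\cdot,s)$ is nonconstant on every neighborhood of $x$.
\item If $p=(x,s)\in\cS$ and $t>s$, then $\cS_t$ meets $[\Gamma^{L,\alpha}_p(t),\Gamma^{R,\beta}_p(t)]$.
\end{enumerate}
\end{lem}

\begin{proof}
If $p\notin\cS$, all $h^\pm$-geodesics out of $p$ pass through a common later point $w$. By \ref{I:over}, so do all those out of points near $p$. These points are not in $\cS$, and $D=D(w)$ at them.

Now suppose $D(a,t)=D(b,t)$ with $a<b$. Because $\alpha<\beta$, an $h^+$-geodesic out of $(a,t)$ meets an $h^-$-geodesic out of $(b,t)$, say at $w$. Then $D(a,t)\le D(w)\le D(b,t)$. By \eqref{ident}, both segments are geodesics of both solutions. By \ref{I:Bus}, every $h^\pm$-geodesic out of $(a,b)\times\{t\}$ passes through $w$. This completes (a).

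If (b) failed, $D(\cdot,t)$ would be constant on a neighborhood of the interval in question. The two geodesics out of $p$ would then meet.
\end{proof}

\begin{lem}\label{lm:count}
Let $\mu=\beta-\alpha$ and suppose $n\e\le\mu^{-2}$. Fix $t$ and $n$ consecutive closed intervals of length $\e$. Let $N$ count those on which $D(\cdot,t)$ is nonconstant. Each interval is counted with probability at most $C\mu\sqrt\e$, and $\P(N\ge u\sqrt n)\le Ce^{-cu}$ for all $u>0$. The constants are universal.
\end{lem}

\begin{proof}
Use $B$ from \ref{I:SH}. The gap $\sup_{y\le0}B(y)-B(0)$ is exponential with rate $\mu$, and it is independent of the later increments. This gives the first claim.

Condition on $B$ up to the end of the $i$th interval, and restart it there. If interval $i+j$ is counted, the restarted motion sets a record in it. After running for time $(j-1)\e$, $j\ge2$, the restarted motion lies below its maximum by an amount whose density is at most $C(j\e)^{-1/2}$. So the conditional probability of counting interval $i+j$ is at most $Cj^{-1/2}$. Hence $\mathbb E\binom Nm\le(C\sqrt n)^m$ for all $m$, and $\mathbb E(1+c/\sqrt n)^N\le2$.
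\end{proof}

From now on $I=[1/2,10]$. An \emph{$R$-fork} is a point $(x,s)\in\R\times I$ that emits two geodesics on $[s,12]$, disjoint after time $s$, whose slopes on $[s,12]$ lie in $[-R,R]$. The set of $R$-forks depends only on $\cL$ between times $1/2$ and $12$.

\begin{lem}\label{lm:fork}
For $R\ge1$, with probability at least $1-Ce^{-R^c}$, every $R$-fork $(x,s)$ with $|x|\le R^{501}$ belongs to $\cS^{-2R,2R}$.
\end{lem}

\begin{proof}
By Lemma \ref{lm:geo}(b), with this probability all $h^{-2R}$-geodesics out of $[-R^{501},R^{501}]\times I$ have slope below $-R$ up to time $12$, and all $h^{2R}$-geodesics have slope above $R$. Let $p$ be a fork with arms $\gamma_1<\gamma_2$. Put $\Gamma^-=\Gamma^{L,-2R}_p$ and $\Gamma^+=\Gamma^{R,2R}_p$.

If $\Gamma^-$ were somewhere to the right of $\gamma_1$, the two would meet later. Following $\gamma_1$ up to that point would contradict the fact that $\Gamma^-$ is leftmost. Thus $\Gamma^-\le\gamma_1$, and likewise $\gamma_2\le\Gamma^+$. If $\Gamma^-$ and $\Gamma^+$ met after time $12$, then $\Gamma^+$ would be an $h^{-2R}$-geodesic up to time $12$. Its slope forbids this.
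\end{proof}

Any point of $\Star_2$ is an $R$-fork for all large $R$, after a rational translation and scaling. The Borel-Cantelli lemma therefore gives
\begin{equation}\label{star}
\Star_2=\bigcup_{n\in\N}\cS^{-n,n}\qquad\text{almost surely.}
\end{equation}

\section{Horizontal and vertical sections of the instability graph}

We keep $\alpha<\beta$ fixed and $\cS=\cS^{\alpha,\beta}$.

\begin{prop}\label{pr:cover}
Almost surely, for every bounded $Q\subset\R^2$ there is $C<\infty$ such that, for all $\e\le1/2$ and all $s$, the set $(\cS\cap Q)_s$ can be covered by $C\e^{-1/2}\log(1/\e)$ intervals of length $\e$.
\end{prop}

\begin{proof}
It suffices to treat small dyadic $\e$. Cover a spatial neighborhood of $Q$ by finitely many intervals of length at most $(\beta-\alpha)^{-2}$, and apply Lemma \ref{lm:count} to each with $u$ a large multiple of $\log(1/\e)$. By the Borel-Cantelli lemma, the bound holds on this neighborhood at all times $t\in\e^2\Z$ in a bounded range.

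For general $s$, let $t$ be the next such time. Geodesics move by at most $C\e^{1.32}$ during $[s,t]$. By Lemma \ref{lm:S}(b), each point of $(\cS\cap Q)_s$ is within $\e$ of $\cS_t$.
\end{proof}

\begin{prop}\label{pr:strip}
Almost surely, for every bounded $Q\subset\R^2$ and all small dyadic $\e$, every rectangle $[a,a+\e]\times[t,t+\e^{1.1}]\subset Q$ contains a segment $[a,a+\e]\times\{s\}$ that avoids $\cS$.
\end{prop}

\begin{proof}
Put $u=\e^{1.2}$. For $i,j\in\Z$, let $A_{ij}$ be the event that some point of $[i\e,(i+2)\e]\times\{ju\}$ emits two geodesics to time $(j+1)u$ that are otherwise disjoint and have displacement at most $u^{0.65}$.

Rescale $[ju,(j+1)u]$ to $[1/2,12]$. The spatial interval then has length of order $\e^{0.2}$, and the point becomes an $R$-fork with $R$ of order $\e^{-0.02}$. Lemmas \ref{lm:count} and \ref{lm:fork} give $\P(A_{ij})\le C\e^{0.08}\le1/2$ for small $\e$.

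For fixed $i$ these events are independent. By the Borel-Cantelli lemma, for small $\e$ no $\lfloor\e^{-0.1}\rfloor-1$ consecutive ones occur near $Q$. Finally, for small $\e$ a point of $\cS\cap Q$ in $[i\e,(i+2)\e]\times\{ju\}$ forces $A_{ij}$, by the H\"older bound for geodesics.
\end{proof}

\section{Paths in the instability graph}

This section proves the following statement, which is the core of Theorem \ref{main:anc}.

\begin{thm}\label{th:conf}
Fix $\alpha<\beta$. Almost surely, every path $\pi:[s_0,s_1]\to\R$ in $\cS^{\alpha,\beta}$ satisfies
\[\Gamma^{L,\alpha}_{\bar\pi(s_0)}\le\pi\le\Gamma^{R,\beta}_{\bar\pi(s_0)}.\]
\end{thm}

By reflection, it is enough to prove the upper bound. For a path $\rho$ and a pair of solutions $h^\pm$ with difference $D=h^+-h^-$, write
\[\Delta^\pm(s,t)=\Delta_{h^\pm}(\bar\rho(s);\bar\rho(t)),\qquad \lambda(s,t)=D(\bar\rho(t))-D(\bar\rho(s)),\]
with $\Delta^\pm(s,s)=0$. The functions $\Delta^\pm$ are subadditive, $\lambda$ is additive, and $\Delta^-=\Delta^++\lambda$.

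\subsection{The pushed path}
Let $\Phi_{s,t}(x)=\Gamma^{R,\beta}_{(x,s)}(t)$. These maps are nondecreasing, and $\Phi_{u,t}\circ\Phi_{s,u}=\Phi_{s,t}$. They are upper semicontinuous in $(x,s)$, because limits of $h^+$-geodesics are $h^+$-geodesics. Given $\pi$ as in the theorem, define
\begin{equation}\label{push}
\rho(t)=\max_{s_0\le s\le t\wedge s_1}\Phi_{s,t}(\pi(s))\quad(t\ge s_0),\qquad Z=\{t\in[s_0,s_1]:\rho(t)=\pi(t)\}.
\end{equation}

\begin{lem}\label{lm:push}
The function $\rho$ is continuous, $\rho\ge\pi$, and $\rho(t)\ge\Phi_{s,t}(\rho(s))$ for $s<t$. It is an $h^+$-geodesic on every interval disjoint from $Z$, and $\lambda\ge0$.
\end{lem}

\begin{proof}
For $u<t$, the value $\rho(t)$ is the maximum of $\Phi_{u,t}(\rho(u))$ and of the values $\Phi_{s,t}(\pi(s))$ with $u\le s\le t\wedge s_1$. This and the equicontinuity of geodesics give the first sentence. Then $\lambda\ge0$, since $D$ is nondecreasing in space and along $h^+$-geodesics.

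The smallest maximizer $s$ in \eqref{push} belongs to $Z$. Otherwise $\pi(s)<\rho(s)=\Phi_{s',s}(\pi(s'))$ for some $s'<s$, and $s'$ is a maximizer too. So if $a\in Z$ and $(a,t]\cap Z=\varnothing$, then $s\le a$ and $\rho(t)=\Phi_{a,t}(\rho(a))$.
\end{proof}

Our goal is to show that $\Delta^+\equiv0$ along $\rho$. Then $\rho$ is an $h^+$-geodesic out of $\bar\pi(s_0)$, and the upper bound follows.

\subsection{A single time window}
Let $R\ge20$. Let $\cU_R$ be the set of upper semicontinuous $f:[-R^2,R^2]\to[-\infty,0]$ with maximum $0$. Each $f\in\cU_R$ defines a solution before time $12$:
\[h_f(p)=\max_y\{\cL(p;y,12)+f(y)\}.\]
Every $h_f$-geodesic extends to a geodesic that ends in $[-R^2,R^2]\times\{12\}$. The space $\cU_R$ is compact under Hausdorff convergence of hypographs, and $f_n\to f$ implies $h_{f_n}\to h_f$ locally uniformly.

\begin{defn}
A pair $(\rho,Z)$ is \emph{$R$-admissible} for solutions $h^\pm$ if $\rho:I\to[-R,R]$ satisfies $|\rho(t)-\rho(s)|\le R|t-s|^{1/2}$, the set $Z\subset I$ is closed and meets $[1,9]$, and the following hold.
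\begin{enumerate}[label={\rm(A\arabic*)}]
\item\label{A1} $D$ is nondecreasing in space on $[-R,R]\times I$, and $\lambda\ge0$.
\item\label{A2} $\rho$ is an $h^+$-geodesic on every interval in $I\setminus Z$.
\item\label{A3} For each $s\in Z\setminus\{10\}$ there are $h^\pm$-geodesics $\gamma^\pm_s:[s,10]\to[-R,R]$ out of $\bar\rho(s)$ with $\gamma_s^-<\gamma_s^+\le\rho$ on $(s,10)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lm:null}
Fix a point $p$, a later time $t$, and $M\ge0$. Fix compact intervals $J,J^-,J^+$ with $J\cap(J^-\cup J^+)=\varnothing$. Let $\phi,\phi^-,\phi^+$ be random continuous functions, jointly independent of $F=\cL(p;\cdot,t)$. Then, almost surely,
\[\max_J(F+\phi)\ne(1+M)\max_{J^+}(F+\phi^+)-M\max_{J^-}(F+\phi^-).\]
\end{lem}

\begin{proof}
Condition on the three functions. Equality is unaffected by adding a constant to $F$, so by \ref{I:BM} we may take $F$ to be a Brownian motion. Let $\psi$ be smooth and compactly supported, equal to $1$ on $J$ and to $0$ on $J^\pm$. The events that $F+u\psi$ gives equality, $u\in\R$, are disjoint. Hence one of them is null. By the Cameron-Martin theorem, all of them are.
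\end{proof}

\begin{lem}\label{lm:rigid}
Fix $f^\pm\in\cU_R$ and $M>0$, and put $h^\pm=h_{f^\pm}$. Almost surely, every $R$-admissible pair satisfies $\lambda(1/2,10)>0$ and $\Delta^+\not\equiv M\lambda$.
\end{lem}

\begin{proof}
Put $H=(1+M)h^+-Mh^-$. Exclude the null events of Lemma \ref{lm:null} for all rational $p$, $t<12$, and intervals, in the following cases: the given $M$ with $\phi=H(\cdot,t)$ and $\phi^\pm=h^\pm(\cdot,t)$, and the value $0$ in place of $M$ with $\phi=\phi^\pm=h(\cdot,t)$, where $h\in\{h^-,h^+\}$. The required independence comes from \ref{I:sym}.

\smallskip\emph{Step 1. Let $h\in\{h^-,h^+\}$. If an $h$-geodesic arrives at a point, then any two $h$-geodesics out of that point agree.}
Otherwise there are $h$-geodesics $\gamma_1,\gamma_2$ that share an initial segment and differ at a later rational time $t$. Take two interior points $z$ and $w$ of the shared segment, in this order. By \ref{I:over}, there are a neighborhood $O$ of $z$ and disjoint rational intervals $J_i\ni\gamma_i(t)$ such that all geodesics from $O$ to $(J_1\cup J_2)\times\{t\}$ pass through $w$. So for rational $p\in O$, the function $\cL(p;\cdot,t)-\cL(z;\cdot,t)$ is constant on $J_1\cup J_2$. The maximum of $\cL(z;\cdot,t)+h(\cdot,t)$ equals $h(z)$ on both $J_1$ and $J_2$. The two maxima are therefore also equal with $p$ in place of $z$, which we have excluded.

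\smallskip\emph{Step 2. If $[a,b]\subset Z$ and $a<b$, then $\lambda(a,b)>0$.}
We first make an observation. If $s\in Z$ and $\lambda(s,c)=0$, then \ref{A1} and \ref{A3} give $D(\bar\gamma_s^+(c))\le D(\bar\rho(s))$. By \eqref{ident},
\begin{equation}\label{obs}
\gamma^+_s\text{ is then an $h^-$-geodesic on }[s,c].
\end{equation}

Suppose $\lambda(a,b)=0$, where we may assume $b<10$. Let $a\le s<s'<(a+b)/2$. The $h^-$-geodesic $\gamma^-_{s'}$ starts weakly to the right of $\gamma^+_s$. By \eqref{obs} and Step 1, it stays so up to time $b$. Hence $\gamma_s^-<\gamma_s^+\le\gamma^-_{s'}$ on $[(a+b)/2,b]$. We have found infinitely many disjoint geodesics across a bounded rectangle, contradicting \ref{I:over}.

\smallskip\emph{Step 3. We have $\lambda(1/2,10)>0$.}
By Step 2 we may assume that $Z$ contains no interval. Since $Z$ meets $[1,9]$, there are $a<b\le9$ with $b\in Z$ and $[a,b)\subset I\setminus Z$. Suppose $\lambda\equiv0$. Then $\rho$ is an $h^-$-geodesic on $[a,b]$, by \ref{A2} and \eqref{ident}. By \eqref{obs}, it has two different continuations $\gamma_b^\pm$. This contradicts Step 1.

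\smallskip\emph{Step 4. We have $\Delta^+\not\equiv M\lambda$.}
Suppose $\Delta^+\equiv M\lambda$. Then $\Delta^+$ is additive, so $\rho$ is a geodesic.

Assume first that $[a,b]\subset Z$ with $a<b$. By Step 2, $\Delta^+(s,t)>0$ for $a\le s<t\le b$, and so $\gamma_s^+(t)\ne\rho(t)$. The geodesics $\gamma_s^-<\gamma_s^+<\rho$ show that $\bar\rho(s)\in\Star_3$ for all $s\in[a,b)$. This contradicts \ref{I:star}.

Thus $Z$ is nowhere dense. On intervals disjoint from $Z$ we have $\Delta^+=\lambda=0$, so $\rho$ is a geodesic of both solutions there. By Step 3 there are $s<t$ in $(1/2,10)\setminus Z$, with $t$ rational, such that $\lambda(s,t)>0$. Put $z=\bar\rho(s)$, $y=\rho(t)$, and $F_z=\cL(z;\cdot,t)$. Since $(1+M)\Delta^+-M\Delta^-=\Delta^+-M\lambda=0$,
\begin{equation}\label{lin}
F_z(y)+H(y,t)=(1+M)h^+(z)-Mh^-(z).
\end{equation}

By Step 1, the $h^\pm$-geodesic out of $z$ is unique, and it initially follows $\rho$. Let $y^\pm$ be its position at time $t$. We have $y^\pm\ne y$, because $\Delta^\pm(s,t)>0$. Take small rational intervals $J\ni y$ and $J^\pm\ni y^\pm$, with $J$ disjoint from $J^\pm$. Then $h^\pm(z)=\max_{J^\pm}(F_z+h^\pm(\cdot,t))$.

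In the same way, the $h^\pm$-geodesics out of $(y,t)$ are unique and follow $\rho$ through some later point $w'$. By \ref{I:over}, if $J$ is small, all $h^\pm$-geodesics out of $J\times\{t\}$ pass through $w'$. Hence $H(\cdot,t)=\cL(\cdot,t;w')+H(w')$ on $J$. Since $\rho$ is a geodesic, $y$ maximizes $F_z+H(\cdot,t)$ on $J$. So \eqref{lin} reads
\begin{equation}\label{lin2}
\max_J(F_z+H(\cdot,t))=(1+M)\max_{J^+}(F_z+h^+(\cdot,t))-M\max_{J^-}(F_z+h^-(\cdot,t)).
\end{equation}

The geodesics from $z$ to $(y,t)$ and to $(y^\pm,t)$ join interior points of longer geodesics, so they are unique. They share an initial piece of $\rho$. If the three intervals are small and $p$ is rational and near $z$, then all geodesics from $p$ or $z$ to these intervals pass through one point of that piece. Thus $\cL(p;\cdot,t)-F_z$ is constant on $J\cup J^-\cup J^+$, and \eqref{lin2} holds with $p$ in place of $z$. We have excluded this event.
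\end{proof}

Let $B(f^-,f^+,M,\sigma)$ be the event that some $R$-admissible pair for $h_{f^\pm}$ satisfies
\[\lambda(1/2,10)\le\sigma\qquad\text{or}\qquad\sup_{s<t\text{ in }I}|\Delta^+(s,t)-M\lambda(s,t)|\le\sigma.\]
It depends only on $\cL$ between times $1/2$ and $12$. It is a projection of a Borel set, and hence is measurable for the completed measure.

\begin{prop}\label{pr:window}
For all $R\ge20$, $m\in\N$, and $\e>0$ there is $\sigma>0$ such that $\P(B(f^-,f^+,M,\sigma))\le\e$ for all $f^\pm\in\cU_R$ and $M\in[1/m,m]$.
\end{prop}

\begin{proof}
Otherwise there are deterministic sequences $\sigma_n\to0$, $f_n^\pm\to f^\pm$, and $M_n\to M$ for which the probabilities exceed $\e$. With probability at least $\e$, infinitely many of these events occur. On that event, pass to a subsequence along which the witnesses converge, with $\rho_n\to\rho$ uniformly and $Z_n\to Z$ in the Hausdorff metric.

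The limit is $R$-admissible for $h_{f^\pm}$. The only condition that is not plainly closed is the strict inequality in \ref{A3}. It persists because, by \ref{I:over}, a subsequence of the geodesics agrees with its limit away from the endpoints. The limit satisfies $\lambda(1/2,10)=0$ or $\Delta^+\equiv M\lambda$. By Lemma \ref{lm:rigid}, this has probability zero.
\end{proof}

\subsection{Regularity of the pushed path}
Let $K$ be as in Lemma \ref{lm:geo}(a) for the time interval $[1/2,96]$. For an integer $R$, let $G_R$ be the event that $K\le R^{1/2}$ and the following holds. For every dyadic $\tau\le R^{-200}$ and every $t\in\tau\Z\cap I$, each interval of length $\tau^{0.6}$ in $[-R^{500},R^{500}]$ contains an interval $J$ of length $\tau^{0.64}$ such that $J\times\{t\}$ contains no $R$-fork.

Let $R_0$ be a large universal constant. Let $Y$ be the least integer $Y\ge R_0$ such that $G_R$ holds for all $R\ge Y$. It is determined by $\cL$ between times $1/2$ and $96$.

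The variable $Y$ has a light tail. To see this, use Lemma \ref{lm:fork} to replace the forks by $\cS^{-2R,2R}$. Tile space by intervals of length $\tau^{0.6}/2$, and split each tile into cells of length $2\tau^{0.64}$. By Lemma \ref{lm:count}, the difference profile is nonconstant on all cells of a given tile with probability at most $C\exp(-c\tau^{-0.02})$. There are at most $\tau^{-5}$ choices of tile and time. Summing over $\tau\le R^{-200}$ gives $\P(G_R^c)\le Ce^{-R^c}$.

Call the pair $h^\pm$ \emph{$X$-steady} if every $h^\pm$-geodesic out of a point $(x,s)\in\R\times I$ has slope on $[s,12]$ at most $X\vee|x|^{1/500}$ in absolute value.

\begin{lem}\label{lm:reg}
Suppose $h^\pm$ is $X$-steady and $R\ge X\vee Y$ is an integer. Let $\rho$ be a path on a subinterval of $I$, with $|\rho|\le R^{500}$, that is an $h^+$-geodesic on every interval on which it avoids $\cS$. Then, for $s<t$,
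\[|\rho(t)-\rho(s)|\le R^{100}(t-s)^{0.6}\qquad\text{and}\qquad\Delta^\pm(s,t)\le R^{210}(t-s)^{0.2}.\]
\end{lem}

\begin{proof}
By Lemma \ref{lm:geo}(a), the $h^\pm$-geodesics out of $[-R^{500},R^{500}]\times I$ satisfy
\begin{equation}\label{gmod}
|\gamma(r')-\gamma(r)|\le CR|r'-r|^{0.66}\qquad\text{up to time }12.
\end{equation}
In a time $\tau\le R^{-200}$ they therefore move by at most $\tau^{0.65}$.

Suppose $\rho$ oscillates by more than $\tau^{0.6}$ during a dyadic interval $[t-\tau,t]$ with $\tau\le R^{-200}$. Its range on this interval contains an interval $J$ as in the definition of $G_R$. Points of $\cS$ in $J\times\{t\}$ would be $R$-forks, so there are none. Let $J'$ be the middle third of $J$, and note that $|J'|>\tau^{0.65}$. By Lemma \ref{lm:S}(b), the rectangle $J'\times[t-\tau,t]$ avoids $\cS$. The path $\rho$ crosses this rectangle from side to side, and it does so as an $h^+$-geodesic. This is impossible.

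So the oscillation on each such interval is at most $\tau^{0.6}$. Adding up these bounds gives the first claim.

For the second claim we may assume $\tau=t-s\le1$, by subadditivity. Let $p=\bar\rho(s)$ and $q=\bar\rho(t)$. Let $w$ be the point at time $t+\tau$ on an $h^\pm$-geodesic out of $p$. Then $h^\pm(p)-h^\pm(q)\le\cL(p;w)-\cL(q;w)$. Thus, by \eqref{shape} and the first claim,
\[\Delta^\pm(s,t)\le\cL(p;w)-\cL(q;w)-\cL(p;q)\le CR^{200}\tau^{0.2}.\qedhere\]
\end{proof}

By Lemma \ref{lm:geo}, every translate of $h^\pm$ is steady, with one finite constant for all translations in a bounded set. Apply Lemma \ref{lm:reg} to integer time translates. We find that the pushed path \eqref{push} satisfies, on bounded time intervals and with a random constant,
\begin{equation}\label{holder}
|\rho(t)-\rho(s)|\le C(t-s)^{0.6},\qquad\Delta^\pm(s,t)\le C(t-s)^{0.2}.
\end{equation}

\subsection{Good scales}
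Given a base point $(x_*,t_*)$ and $k\ge0$, \emph{scale $k$} refers to the coordinates $(4^k(x-x_*),8^k(t-t_*))$, with all weights multiplied by $2^k$. We write $\cL_k$, $h_k^\pm$, $\rho_k$, and $\Delta_k^\pm$ for the rescaled objects. For a fixed base point, $\cL_k$ is a directed landscape. Let $Y_k$ be its variable $Y$. Since $96\cdot8^{-3}<1/2$, the $Y_k$ are independent along each residue class modulo $3$.

\begin{lem}\label{lm:steady}
If $h^\pm_{k-1}$ is $X$-steady, then $h^\pm_k$ is $(\frac34X\vee Y_k)$-steady.
\end{lem}

\begin{proof}
Work at scale $k$. Let a geodesic out of $(x,s)$ have slope $v$ on $[s,12]$, position $y$ at time $12$, and slope $v'$ on $[12,96]$. At scale $k-1$, the second piece starts from $(y/4,3/2)$, ends at time $12$, and has slope $2v'$. So $|v'|\le\frac12(X\vee|y/4|^{1/500})$.

Suppose $|v|>\frac34X\vee Y_k\vee|x|^{1/500}$. Then $|y|\le4|v|^{500}$, and so $|v'|\le\frac23|v|$. Now \eqref{three} gives $v^2\le C|v|^{1/2}\log^2|v|$. This is false, because $|v|>R_0$.
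\end{proof}

For $t\in Z$, let
\[\cC(t)=\{k\in\N:Z\cap[t+8^{-k},t+8^{1-k}]\ne\varnothing\}.\]
Let $\nu>0$ be the universal constant of Lemma \ref{lm:sparse}. Let $E$ be the set of $t\in Z$ with $|\cC(t)\cap[1,n]|\le\nu n$ for all large $n$. By that lemma, $E$ has Hausdorff dimension at most $1/10$.

\begin{prop}\label{pr:good}
There is a constant $R$, and for each $m\in\N$ a constant $\sigma>0$, such that the following holds almost surely. Take any pushed path \eqref{push}, any rational $M\in[1/m,m]$, and any $t_0\in Z\setminus E$. Then there are arbitrarily large $k$, and times $t_0<r<r'\le t_1\le t_0+10\cdot8^{-k}$, such that
\begin{align}
\Delta^+(t_0,t_1)+\lambda(t_0,t_1)&\le R2^{-k},\label{g1}\\
\lambda(t_0,t_1)&>\sigma2^{-k},\label{g2}\\
|\Delta^+(r,r')-M\lambda(r,r')|&>\sigma2^{-k}.\label{g3}
\end{align}
\end{prop}

\begin{proof}
Let $\mathbb G_n=(4^{-3n}\Z\times8^{-3n}\Z)\cap[-n,n]^2$. It has at most $2^{16n}$ points for large $n$. Below, the constants $B_i$ are deterministic, while the meaning of ``large $n$'' may depend on the landscape and on the path.

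\smallskip\emph{Step 1. Steadiness at most scales.}
Fix $c\in(0,1)$ with $\mathbb Ee^{3Y^c}<\infty$. Apply H\"older's inequality over the three residue classes, and then Chebyshev's inequality and the Borel-Cantelli lemma. This gives $B_1$ such that, for all large $n$,
\[\sum_{j\le3n}Y_j^c\le B_1n\qquad\text{for every base point in }\mathbb G_n.\]

Choose the base point in $\mathbb G_n$ with $|\rho(t_0)-x_*|\le4^{-3n}$ and $0\le t_0-t_*<8^{-3n}$. The pair $h_0^\pm$ is $X_0$-steady for some $X_0$ that does not depend on $n$. By Lemma \ref{lm:steady}, $h_j^\pm$ is $X_j$-steady, where $X_j=\frac34X_{j-1}\vee Y_j$. Summing geometric series gives $\sum_{j\le3n}X_j^c\le B_2n$ for large $n$. Hence
\[\sum_{k=1}^n\sum_{j=k}^{3n}\frac{X_j^c}{(j-k+1)^2}\le2B_2n.\]
It follows that all but at most $\nu n/4$ of the indices $k\in[1,n]$ satisfy
\begin{equation}\label{Xgood}
X_j\le B_3(j-k+1)^{2/c}\qquad\text{for all }k\le j\le3n.
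\end{equation}

\smallskip\emph{Step 2. Control of the path at these scales.}
Let $u_j=8^j(t_0-t_*)$, so that $u_j\le1/8$ for $j<3n$. Put
\[b_j=\sup_{u_j\le t\le10}\bigl(|\rho_j(t)|+\Delta^-_j(u_j,t)\bigr).\]
The part of this supremum with $t\le1$ is at most $b_{j+1}/2$. For $t\in[1,10]$, use subadditivity and Lemma \ref{lm:reg} with the integer $R_j=\lceil X_j\vee b_j^{1/500}\rceil$. We obtain
\[b_j\le\tfrac12b_{j+1}+R_j^{220}\le\tfrac12b_{j+1}+CX_j^{220}+Cb_j^{1/2}.\]
Therefore $b_j\le\frac35b_{j+1}+CX_j^{220}$ for $1\le j<3n$.

By \eqref{holder}, $b_{3n}\le C2^{1.2n}$ with a random constant. Since $(3/5)^{2n}2^{1.2n}\to0$, for large $n$ every $k\le n$ that satisfies \eqref{Xgood} has $b_k\vee X_k\le B_4$.

Now choose the constant $R\ge20\vee B_4$ large in terms of $B_4$. Suppose that such a $k$ also belongs to $\cC(t_0)$. Then $\rho_k$ and the rescaled set $Z$, restricted to $I$, form an $R$-admissible pair for $h_k^\pm$. Indeed, the bounds on the paths come from Lemma \ref{lm:reg} and \eqref{gmod}. Conditions \ref{A1}--\ref{A3} come from Lemma \ref{lm:push}, with the rescaled $\Gamma^{L,\alpha}$ and $\Gamma^{R,\beta}$ as $\gamma_s^\pm$. These two geodesics are disjoint because $\bar\rho(s)\in\cS$ for $s\in Z$.

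Let $f_k^\pm\in\cU_R$ be the restriction of $h_k^\pm(\cdot,12)$ to $[-R^2,R^2]$, minus its maximum. By steadiness, geodesics out of $[-R,R]\times I$ reach time $12$ inside $[-R^2,R^2]$. So on $[-R,R]\times I$, the solution $h^\pm_k$ differs by a constant from the solution generated by $f_k^\pm$ in $\cL_k$. The pair is therefore admissible for the latter solutions as well.

\smallskip\emph{Step 3. Few degenerate scales.}
Choose $\e$ with $\e^{\nu/8}=2^{-18}$, and take $\sigma$ from Proposition \ref{pr:window}. For a fixed base point and fixed $M$, let $A_k$ be the event $B(f_k^-,f_k^+,M,\sigma)$ for the landscape $\cL_k$.

By \ref{I:SH}, the profiles $f_k^\pm$ are determined by $\cL$ after time $t_*+12\cdot8^{-k}$. Given that part of $\cL$, the event $A_k$ has probability at most $\e$. Moreover, $A_k$ is determined by $\cL$ after time $t_*+8^{-k}/2$, which exceeds $t_*+12\cdot8^{-k-2}$. So any $l$ of these events with indices of the same parity all occur with probability at most $\e^l$.

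Consequently, more than $\nu n/4$ of $A_1,\dots,A_n$ occur with probability at most $2^n\e^{\nu n/8}=2^{-17n}$. By the Borel-Cantelli lemma, for each rational $M\in[1/m,m]$ and all large $n$, this happens for no base point in $\mathbb G_n$.

\smallskip\emph{Step 4. Choice of the scale.}
Since $t_0\notin E$, there are infinitely many $n$ with $|\cC(t_0)\cap[1,n]|>\nu n$. For such a large $n$, more than $\nu n/2$ of these indices $k$ satisfy \eqref{Xgood} and are such that $A_k$ fails. Take one with $k\ge\nu n/2$, and put $t_1=t_*+10\cdot8^{-k}$. Then \eqref{g1} follows from $b_k\le R$ and $\Delta^-=\Delta^++\lambda$. The failure of $A_k$ gives \eqref{g2} and \eqref{g3}.
\end{proof}

\subsection{Proof of Theorem \ref{th:conf}}
For the pushed path, let
\[M^*=\inf\{M\ge0:\Delta^+(s,t)\le M\lambda(s,t)\text{ for all }s_0\le s<t\}.\]
If $t_0\notin Z$, then $\Delta^+(t_0,t_0+\delta)=0$ for small $\delta$. If $t_0\in Z\setminus E$, then \eqref{g1} and \eqref{g2}, with $m=1$, give $\Delta^+(t_0,t_1)\le(R/\sigma)\lambda(t_0,t_1)$ for times $t_1$ arbitrarily close to $t_0$. By \eqref{holder} and Lemma \ref{lm:chain}, $M^*<\infty$.

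Suppose $M^*>0$. Choose $m$ with $1/m<M^*<m$, and let $\sigma$ be the corresponding constant. Choose a rational $M\in[1/m,m]$ with $|M-M^*|\le\sigma/(2R)$. Take $t_0\in Z\setminus E$ and a scale $k$ as in Proposition \ref{pr:good}. Since $\Delta^+\le M^*\lambda$, the bounds \eqref{g1} and \eqref{g3} imply
\[\Delta^+(r,r')\le M^*\lambda(r,r')-\tfrac\sigma22^{-k}.\]
Add the bounds $\Delta^+\le M^*\lambda$ on $[t_0,r]$ and $[r',t_1]$, and use \eqref{g1} once more:
\[\Delta^+(t_0,t_1)\le M^*\lambda(t_0,t_1)-\tfrac\sigma22^{-k}\le\Bigl(M^*-\frac\sigma{2R}\Bigr)\lambda(t_0,t_1).\]
Lemma \ref{lm:chain} now gives $M^*\le(M^*-\sigma/(2R))\vee0$, a contradiction.

So $M^*=0$, and $\rho$ is an $h^+$-geodesic out of $\bar\pi(s_0)$. Hence $\pi\le\rho\le\Gamma^{R,\beta}_{\bar\pi(s_0)}$.\qed

\section{Proofs of the main theorems}

We work on the event that the preceding results hold for all rational $\alpha<\beta$.

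\begin{proof}[Proof of Theorem \ref{main:anc}]
Suppose (a) holds. By \eqref{incl} and Theorem \ref{th:conf}, $\Gamma^{L,\alpha}_p(t)\le y\le\Gamma^{R,\beta}_p(t)$ for all rational $\alpha<\theta<\beta$. By \ref{I:Bus}, for $\alpha$ and $\beta$ close to $\theta$ these two geodesics agree with $\Gamma^{L,\theta-}_p$ and $\Gamma^{R,\theta+}_p$ up to time $t$. This gives (b). That (b) implies (a) is \cite[Lemma 6.16]{RS}. The equivalence of (b) and (c) is immediate from \eqref{Ups}.

By (b), a forward path in $\cS^\theta$ lies between two geodesics of direction $\theta$. By (c), a backward path lies between two interfaces of direction $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:slices}]
By \eqref{incl} and Proposition \ref{pr:cover}, $\cS^\theta_s\cap J$ has upper box dimension at most $1/2$. The Stieltjes measure of $D^\theta(\cdot,s)$ is carried by $\cS_s^\theta$ and charges $J$. For every $\kappa>0$, it gives mass at most $C\e^{1/2-\kappa}$ to each subinterval of $J$ of length $\e$. The mass distribution principle gives Hausdorff dimension at least $1/2$. Each island boundary meets a time level in at most two points \cite[Theorem 2.2(c)]{RS}, so only countably many points of $\cS^\theta_s$ are not dust. This proves (a).

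Part (b) follows from (a), \eqref{star}, and Proposition \ref{pr:cover}.

Suppose $f$ is as in (c). By \eqref{star} and Baire's theorem, the graph of $f$ over some subinterval lies in one of the closed sets $\cS^{-n,n}$. By Proposition \ref{pr:strip} and the intermediate value theorem, $f$ oscillates there by at most $\e^{1.1}$ on intervals of length $\e$, for all small dyadic $\e$. So $f$ is constant on the subinterval. This contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:net}]
All dimensions in this proof are $\dim_{1:2:3}$.

\smallskip\emph{The countable networks.}
Let $p$ be a $\theta\sig$ shock. Take a rational point $q$ strictly between two $h^{\theta\sig}$-geodesics out of $p$, before they reunite. By \ref{I:shock}, $\Upsilon^{L,\theta\sig}_q$ stays between them and passes through $p$. So the $\theta\sig$ shocks are covered by countably many interfaces. If $p$ emits three $h^{\theta\sig}$-geodesics, it is the first meeting point of two of these interfaces. There are countably many such points. Snowbird shocks are in bijection with islands. All these sets are infinite by \cite[Theorem 2.1]{RS}.

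\smallskip\emph{Dimension $3$.}
An interface runs between the geodesics out of its own points. Its interior is therefore locally H\"older of every order below $2/3$. Hence the set of shocks has dimension at most $3$.

Conversely, a set has dimension at least $3$ if its time projection contains all but countably many points of an interval. Remove the countable networks from each of the following: any interface, when $\theta\notin\Theta$; a piece of an interface inside an island; either side of an island boundary. This gives the four lower bounds.

\smallskip\emph{Dimensions $4$ and $5$.}
Cut a bounded part of $\cS^{\alpha,\beta}$ into time strips of height $\e^{3/2}$. By Lemma \ref{lm:S}(b), each strip lies within spatial distance $\e^{1-\kappa}$ of the slice at its top, for any $\kappa>0$ and small $\e$. By Proposition \ref{pr:cover}, the set is covered by $\e^{-2-2\kappa}$ boxes of $d$-diameter $2\e^{1/2}$. So $\cS^\theta$ has dimension at most $4$.

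For $\theta\in\Theta$, the nonzero measure $D^\theta(dx,s)\,ds$ is carried by $\cS^\theta$. Locally, it gives mass at most $Cr^{4-\kappa}$ to $d$-balls of radius $r$. So $\cS^\theta$ has dimension $4$. Removing the shocks leaves the pns points, which thus have dimension $4$. The points that are neither shocks nor in $\cS^\theta$ have full Lebesgue measure, and so have dimension $5$.

\smallskip\emph{Single shocks, lower bound.}
Take two points of $\cS^\theta$ with different values of $D^\theta$. Their $\theta\sig$ interfaces lie in $\cS^\theta$ and coalesce. So $D^\theta$ takes an interval of values on the $\theta\sig$ shocks in $\cS^\theta$. It takes only countably many values on closures of islands, and the other values are taken at single shocks of sign $\sig$. Since $D^\theta$ is locally H\"older for $d$ of every order below $1$, these shocks have dimension at least $1$.

\smallskip\emph{Single shocks, upper bound.}
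For rational $\xi$ and $t$ and disjoint compact rational intervals $J_1,J_2$, define, for $p$ before time $t$,
\[\psi(p)=\max_{J_2}\bigl(\cL(p;\cdot,t)+h^\xi(\cdot,t)\bigr)-\max_{J_1}\bigl(\cL(p;\cdot,t)+h^\xi(\cdot,t)\bigr).\]
By the last statement in \ref{I:Bus}, every shock is a zero of one of these countably many functions. Let $A$ be the part of $\Star_3$ before time $t$. Since single shocks lie in $\Star_3$, it suffices to show that $A\cap\psi^{-1}(0)$ has dimension at most $1$ almost surely.

The function $\psi$ is locally H\"older for $d$ of every order below $1$. Cover a bounded part of $A$, away from time $t$, by sets $U_i$ of $d$-diameter $r_i$. Then
\[\int_\R\sum_ir_i^{1+2\kappa}\mathbf 1\{u\in\overline{\psi(U_i)}\}\,du\le C\sum_ir_i^{2+\kappa}.\]
By \ref{I:star}, the right side can be made arbitrarily small. Fatou's lemma shows that $A\cap\psi^{-1}(u)$ has dimension at most $1$ for almost every $u$. By Fubini's theorem, this holds almost surely for some deterministic $u$.

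The set $A$ depends only on $\cL$ before time $t$. That part of $\cL$ is independent of the Brownian increments of $h^\xi(\cdot,t)$. Adding to $h^\xi(\cdot,t)$ a smooth bump, equal to $u$ on $J_2$ and to $0$ on $J_1$, turns $\psi$ into $\psi+u$. By the Cameron-Martin theorem it preserves null sets. So the bound also holds at level $0$.
\end{proof}

\appendix
\section{Analysis facts}

\begin{lem}\label{lm:sparse}
There is $\nu>0$ with the following property. For any $Z\subset\R$, define $\cC(t)$ as before Proposition \ref{pr:good}. The set $E$ of $t\in Z$ with $|\cC(t)\cap[1,n]|\le\nu n$ for all large $n$ has Hausdorff dimension at most $1/10$.
\end{lem}

\begin{proof}
We may restrict to $t\in[0,1)$. Use half-open dyadic intervals. For $t\in Z$, call generation $i\ge1$ \emph{marked} if the interval of length $2^{-i}$ containing $t$ is a left child whose right sibling meets $Z$. At an unmarked generation, $t$ lies in the right child exactly when that child meets $Z$. So the marked generations $i_1<\dots<i_l\le3n$ determine the interval of length $8^{-n}$ that contains $t$.

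Choose $z_j\in Z$ in the right sibling at generation $i_j$. For $j<l$, the sibling at generation $i_{j+1}$ lies between $t$ and $z_j$. Thus
\[8^{-n}\le2^{-i_{j+1}}\le z_j-t<2^{1-i_j}\le1.\]
It follows that $z_{j'}-t<(z_j-t)/8$ for $j'\ge j+5$. Each interval $[t+8^{-k},t+8^{1-k}]$ therefore contains at most five of these points, and $l\le5|\cC(t)\cap[1,n]|+1$.

For small $\nu$ and large $n$, we have $\sum_{l\le5\nu n+1}\binom{3n}l\le8^{n/10}$. So every $t\in E$ lies, for all large $n$, in a fixed union of at most $8^{n/10}$ intervals of length $8^{-n}$.
\end{proof}

\begin{lem}\label{lm:chain}
Let $\Delta(s,t)\ge0$ be subadditive, with $\Delta(s,t)\le C(t-s)^{1/5}$ on bounded intervals. Let $\lambda(s,t)$ be the increments of a nondecreasing function. Let $M\ge0$, and let $E$ have Hausdorff dimension below $1/5$. Suppose that for each $u\notin E$ there are arbitrarily small $\delta>0$ with $\Delta(u,u+\delta)\le M\lambda(u,u+\delta)$. Then $\Delta\le M\lambda$.
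\end{lem}

\begin{proof}
Fix $s<t$ and $\e>0$. Cover $E$ by open intervals $J_i$ with $\sum|J_i|^{1/5}\le\e$. Put $\phi(u)=C\sum_{i:\sup J_i\le u}|J_i|^{1/5}$ and
\[A=\{u\in[s,t]:\Delta(s,u)\le M\lambda(s,u)+\phi(u)\}.\]
The bound on $\Delta$ shows that $u=\sup A$ belongs to $A$.

Suppose $u<t$. By the hypothesis and the maximality of $u$, we have $u\in E$, and so $u\in J_i$ for some $i$. If $\sup J_i\le t$, then $\sup J_i\in A$, which is impossible. So $t\in J_i$ and $\Delta(u,t)\le C|J_i|^{1/5}$. Whether or not $u=t$, we get $\Delta(s,t)\le M\lambda(s,t)+2C\e$.
\end{proof}

\end{document}
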